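\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\let\a=\alpha \let\z=\zeta \let\om=\omega \let\ph=\varphi
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\sL}{\mathsf L}
\newcommand{\lb}{\mathbf l}
\newcommand{\vb}{\mathbf v}
\newcommand{\Pm}{\Phi_{\rm mer}}

\begin{document}

\title[The master function in the conformal limit]{The master function of the six-vertex model in the conformal limit with unequal twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correlation functions of the six-vertex model on a cylinder are built from two functions $\rho$ and $\om$, and $\om$ derives from a master function $\Phi$. In the conformal limit with different twists at the two ends of the cylinder, $\Phi$ and $\om$ were known only at the free fermion point. We compute them in closed form for all couplings $1/2<\nu<1$. The master function is a Mellin--Barnes integral over products of wave functions of the anharmonic oscillator of the ODE/IM correspondence. We deduce the complete asymptotic expansion of $\om$, with a finite formula for every coefficient. We then prove at all levels that the resulting expectation values of the fermionic basis are three-point functions of Virasoro descendants between primary states, as conjectured by Boos, Jimbo, Miwa and Smirnov. At level two we obtain the formula conjectured by Boos and Smirnov.
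\end{abstract}

\maketitle

\section{Introduction}
The quasi-local operators of the XXZ chain have a basis created by one bosonic and two fermionic operators \cite{BJMST}. By a theorem of Jimbo, Miwa and Smirnov \cite{JMS3}, the expectation value of a basis element on a cylinder is a product of values of a function $\rho$ and a determinant of values of a function $\om$. The first function is a ratio of transfer matrix eigenvalues. The second can be described by a linear integral equation \cite{BG09}.

Boos, Jimbo, Miwa and Smirnov \cite{BJMS} studied the limit to the conformal field theory with central charge $1-6\nu^2/(1-\nu)$, for $1/2<\nu<1$. There $\om$ depends on a disorder parameter $\a$ and on two independent twists $\kappa,\kappa'$. They conjectured that its expansion at large spectral parameters produces the three-point functions of the Virasoro descendants of a primary field labelled by $\a$, between primary states labelled by $\kappa$ and $\kappa'$. Their Wiener--Hopf method gives the expansion only for $\kappa=\kappa'$, where the integrals of motion act trivially. In that case the comparison was carried out up to level 6 in \cite{BJMS} and up to level 8 in \cite{Boos}.

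In order to attack the case $\kappa\ne\kappa'$, Boos and G\"ohmann \cite{BG} introduced a master function $\Phi$, from which $\om$ follows by applying difference operators. They calculated its high-temperature expansion and left the conformal limit open. Boos and Smirnov \cite{BS} later proposed formulae for levels 2 and 4, based on reflection relations (cf.\ \cite{NS}) and a minimality assumption, and tested them numerically. Recently Adler and Boos \cite{AB} found $\Phi$ and the expansion of $\om$ at the free fermion point $\nu=1/2$.

We solve the problem for all $1/2<\nu<1$. Put $p=\nu\kappa$ and $p'=\nu\kappa'$. By the ODE/IM correspondence \cite{DT,BLZ} the $Q$-function is a spectral determinant of an anharmonic oscillator with angular parameter $p$. Let $\phi(s,\z)$ be the suitably normalized Mellin transform of a product of two wave functions, one with parameter $p$ and one with parameter $p'$. Our main result is that, for $0\le p'\le p$,
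\[
\Phi(\z,\xi)=\frac1{4i\nu}\int\frac{ds}{2\pi i}\,\cot\frac\pi2\Bigl(\a+\frac s\nu\Bigr)\,
\frac{\prod_{\pm,\pm}(s\pm p\pm p')}{s}\;\phi(s,\z)\,\phi(-s,\xi).
\]
The proof includes the unique solvability of the linear integral equation. The formula leads to a closed expression for $\om$ for all $p'$ and to its complete asymptotic expansion. This allows us to prove, at every level, the conjectured equality with three-point functions between primary states.

A representation of $\Phi$ as a single integral over a product of two functions was obtained for $\nu=1/2$ in \cite{AB}, by a method that uses Laguerre polynomials. Our tools on the side of the oscillator are classical: the linear equation satisfied by products of solutions, and the Wronskian identity by which one computes Poisson brackets of scattering data \cite{ZF}. The shift $\a\to\a-2(1-\nu)/\nu$ that we use for the expansion plays a similar role in \cite{JMS5}.

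Two things are not proved here. We take the equations of the scaling theory as the definition of $\Phi$ and $\om$, and we do not study the convergence of the lattice functions. Moreover, we treat only primary states at the ends of the cylinder, and these do not fix the descendants uniquely beyond level 4.

Section 2 contains the definitions. In Section 3 we construct the solutions $\phi$ of the homogeneous equation and find an identity for them. The closed formulae for $\Phi$ and $\om$ are Theorems \ref{thm:Phi} and \ref{thm:om} of Section 4. Section 5 gives the asymptotic expansion, and Section 6 the comparison with conformal field theory. The longer proofs and the explicit result at level two are in the Appendices.

\section{Basic objects and equations}
Throughout,
\[
\tfrac12<\nu<1,\quad g=1-\nu,\quad q=e^{\pi i\nu},\quad 0<\Re\a<2,\quad p=\nu\kappa>0,\quad p'=\nu\kappa'.
\]
Functions of the spectral parameters $\z,\xi$ are understood as functions of their logarithms. We write $E=\z^2$, $Z=\z^{1/\nu}$, $X=\xi^{1/\nu}$ and
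\[
\sigma=p^2+p'^2,\qquad \delta=p^2-p'^2,\qquad P(s)=s^3-2\sigma s+\frac{\delta^2}{s}=\frac1s\prod_{\pm,\pm}(s\pm p\pm p').
\]
For a cylinder of unit radius, the parameter $\lambda$ of \cite{BJMS} is $\z/(2^\nu\Gamma(\nu))$. A prime on a function means $\partial_y$, and $\Wr(f,h)=fh'-f'h$.

\subsection{Functions $Q$, $T$ and $\rho$}
Consider the equation
\begin{equation}\label{ode}
u''=(p^2+V)u,\qquad V=e^{2y}-Ee^{2gy}.
\end{equation}
In the variable $x\propto e^{gy}$ this is the radial oscillator with potential $x^{2\nu/g}$. We use the following standard facts \cite{Sibuya,DT,BLZ,DDT}. There are unique solutions, entire in $y$ and $E$, such that
\[
\chi\sim e^{py}\quad(\Re y\to-\infty),\qquad
\ph\sim e^{-y/2}\exp(-e^y)\quad(\Re y\to+\infty,\ |\Im y|<\tfrac{3\pi}2).
\]
These asymptotics may be differentiated, and $\ph$ is entire in $p^2$. The function $A(E)=\Wr(\ph,\chi)$ is entire of order $1/(2\nu)<1$. Its zeros $E_1<E_2<\dots$ are simple and positive. We call $\z_j=\sqrt{E_j}$ the Bethe roots.

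Equation \eqref{ode} is invariant under $(y,E)\to(y\pm i\pi,q^{\pm2}E)$. With $\ph_{\pm1}(y,E)=\ph(y\pm i\pi,q^{\pm2}E)$ we have
\begin{equation}\label{sym}
\chi(y\pm i\pi,q^{\pm2}E)=e^{\pm i\pi p}\chi(y,E),\qquad \Wr(\ph,\ph_{\pm1})=\mp2i,\qquad \ph_1+\ph_{-1}=T\ph,
\end{equation}
where $T$ is entire in $E$ and $p^2$. Hence $Q(\z)=\z^{-\kappa}A(\z^2)$ satisfies $TQ(\z)=Q(q\z)+Q(q^{-1}\z)$. These are the vacuum $Q$- and $T$-functions of the scaling theory. A tilde indicates that $p$ is replaced by $p'$, and we set
\[
\rho(\z)=\widetilde T/T,\qquad \fa(\z)=Q(q\z)/Q(q^{-1}\z).
\]

The Hadamard product for $A$ gives
\[
m_j:=\frac{-2\pi i}{E_j\,\partial_E\fa(\z_j)}=\frac{\pi}{\sin2\pi g}\Bigl(\sum_k\frac{E_jE_k}{|q^2E_j-E_k|^2}\Bigr)^{-1}>0 .
\]
In particular, $1+\fa$ has a simple zero at $E_j$, so $T(E_j)\ne0$. If an interval $[r,2r)$ contains $n$ of the $E_j$, then each corresponding $m_j$ is $O(1/n)$. Writing $|x|_*=\min(|x|,1/|x|)$, we conclude that
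\begin{equation}\label{mass}
\sup_{r>0}\sum_jm_j|\z_j/r|_*^{\epsilon}<\infty\qquad\text{for every }\epsilon>0 .
\end{equation}

\subsection{Functions $\Phi$ and $\om$}
We need the difference operators of \cite{BG},
\[
\Delta_\z f=f(q\z)-f(q^{-1}\z),\qquad
H_\z f=\frac{Q(q\z)f(q\z)+Q(q^{-1}\z)f(q^{-1}\z)}{TQ(\z)}-\rho f=f(q\z)-\rho f-\frac{\Delta_\z f}{1+\fa},
\]
and the kernels
\[
\psi(\z,\a)=\frac{\z^\a}{\z^2-1},\qquad K_\a=\frac1{2\pi i}\Delta_\z\psi .
\]
This is the decaying version of $\psi$ used in \cite{JMS5,AB}. We abbreviate
\[
\int_{(c)}=\int_{c-i\infty}^{c+i\infty}\frac{ds}{2\pi i},\qquad
C_\a(s)=\cot\frac\pi2\Bigl(\a+\frac s\nu\Bigr),\qquad
\cI_\a[f]=\frac1{4i\nu}\int_{(c)}C_\a(s)f(s),
\]
where $0<c<\min\bigl(2g,\nu(2-\Re\a)\bigr)$. The principal value integral that defines $\Delta^{-1}\psi$ in \cite{BJMS,BG} has the Mellin form
\begin{equation}\label{Dinv}
\Delta^{-1}\psi(\z)=\cI_\a\Bigl[\frac{\pi\z^{-s/\nu}}{\sin\pi s}\Bigr],\qquad|\arg\z|<\pi\nu .
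\end{equation}
It continues meromorphically, and $\Delta\Delta^{-1}\psi=\psi$.

The linear integral equation of \cite{BJMS,BG} has kernel $K_\a$ and measure $d\eta^2/(\eta^2\rho(1+\fa))$, on a contour running clockwise around the Bethe roots. Taking residues, and absorbing a factor $1/\rho$ into the unknown, we obtain the operator
\[
(\sL x)_j=\rho(\z_j)x_j-\sum_kK_\a(\z_j/\z_k)m_kx_k
\]
on the space $c_0$ of null sequences. It is bounded by \eqref{mass}, because $K_\a(x)=O(|x|_*^\epsilon)$ for $x>0$ and $\rho(\z_j)\to1$ (Lemma \ref{lem:wkb} below). If $\sL$ is invertible, the master function is
\begin{equation}\label{defPhi}
\Phi(\z,\xi)=\Delta^{-1}\psi(\z/\xi)+\Pm(\z,\xi),\qquad
\Pm=\frac1{2\pi i}\sum_j\psi(\z/\z_j,\a)\,m_jx_j(\xi),
\end{equation}
where $x(\xi)=\sL^{-1}\bigl(\psi(\z_k/\xi,\a)\bigr)_k$. For a sum of the form \eqref{defPhi} the equation for $x$ is equivalent to
\begin{equation}\label{reg}
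\rho(\z_j)\res_{E=E_j}\Pm=\frac{m_jE_j}{2\pi i}\,\Delta_\z\Phi(\z_j,\xi)\qquad\text{for all }j .
\end{equation}
This says that $\rho\Pm+\Delta_\z\Phi/(1+\fa)$ is regular at the Bethe roots, which is the defining condition of \cite{BG,AB}. Finally, following \cite[Lemma 5.1]{BG} and \cite{AB}, we put
\[
\om(\z,\xi)=H_\z H_\xi\Phi(\z,\xi).
\]
This is the function $\om^{\rm sc}$ of \cite{BJMS}, normalized as one quarter of the lattice function.

\subsection{Three-point functions}
Consider the Verma module with central charge $1-6\nu^2/g$, generators $\lb_n$ and highest vector $\vb_\a$ of weight $\Delta_\a=\nu^2\a(\a-2)/(4g)$. Insert a vector $\vb$ at the origin of the cylinder $\mathbb C/2\pi i\mathbb Z$, with primary states of weights $\Delta_{1+\kappa}$ and $\Delta_{1-\kappa'}$ at the ends. The normalized three-point function $\langle\vb\rangle$ is determined by $\langle\vb_\a\rangle=1$ and the Ward identities (cf.\ \cite[Section 6]{BJMS})
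\begin{equation}\label{ward}
\langle\lb_{-1}\vb\rangle=\frac\delta{4g}\langle\vb\rangle,\qquad
\sum_{n\in\mathbb Z}\frac{\langle\lb_n\vb\rangle}{z^{n+2}}=I\langle\vb\rangle+\sum_{n\ge-1}\langle\lb_n\vb\rangle\frac{(-\partial_z)^{n+1}}{(n+1)!}\,\frac12\coth\frac z2,
\end{equation}
where $I=\sigma/(8g)-1/24$. We denote by $\cP_n$ the span of the monomials $\delta^a\sigma^b$ with $a+2b\in\{n,n-2,n-4,\dots\}$. Clearly $\cP_m\cP_n\subset\cP_{m+n}$.

\section{Solving the homogeneous equation by means of wave functions}
Let $0\le p'\le p$, and define
\[
F=\chi\widetilde\ph/A,\qquad J=\Wr(\widetilde\ph,\chi)/A .
\]
Then $J'=\delta F$, and differentiating $F$ three times gives
\begin{equation}\label{prod}
N:=4VF'+2V'F=F'''-2\sigma F'+\delta J .
\end{equation}
With the notation $\hat f(s)=\int_{\mathbb R}e^{sy}f(y)\,dy$, our basic function is
\[
\phi(s,\z)=Z^{-s}\hat F(s,E).
\]

\begin{lem}\label{lem:phi}
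Let $\theta<\pi/2$.
\begin{enumerate}
\item The integral $\hat F$ converges for $0<\Re s<1$. On each vertical line in this strip, $|A(E)\hat F(s,E)|\lesssim e^{{\rm const}\,|E|-\theta|\Im s|}$.
\item $\hat F$ continues meromorphically to $-2g<\Re s<1+2\nu$ and is $O(e^{-\theta|\Im s|})$ there as $|\Im s|\to\infty$, locally uniformly in $\Re s$ and in $E\ne E_j$. For $-2g<\Re s<0$ the function $P\hat F=-\hat N$ is holomorphic.
\item In $0<\Re s<1+2\nu$ the only poles of $\phi$ are simple ones at $s=1,2$, with residues $-1/(2Z)$ and $\delta/(4Z^2)$. On $\Re s=0$ it is regular with $\phi(0,\z)=1/\delta$ if $p'<p$. If $p'=p$, it is regular there up to the polar part $1/(2ps)$.
\item The following recurrence holds, and it continues $\phi$ to all $s$:
\begin{equation}\label{rec}
P(s)\phi(s,\z)=4Z^2\bigl[(s+1)\phi(s+2,\z)-(s+g)\phi(s+2g,\z)\bigr].
\end{equation}
\end{enumerate}
\end{lem}
The proof is given in Appendix \ref{app:phi}.

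Fix an angle $\theta_1$ with $\pi/2<\theta_1<\pi/(2\nu)$. Let $\cH$ be the boundary of the half-strip $\Re y>-1$, $|\Im y|<\theta_1$, oriented from $\infty-i\theta_1$ to $\infty+i\theta_1$. For arbitrary complex $p,p'$ and $\Re s<1$ put
\[
\Omega(s,\z)=\frac{Z^{-s}W(s,E)}{T(E)},\qquad W(s,E)=\frac i2\int_\cH e^{sy}\ph_{-1}\widetilde\ph_1\,dy .
\]

\begin{lem}\label{lem:H}
The function $W$ is entire in $E,p^2,p'^2$, symmetric under $p\leftrightarrow p'$, and $O(e^{\theta|\Im s|})$ on vertical lines for every $\theta>\pi/2$. If $0\le p'\le p$, then $H_\z\phi=\Omega$.
\end{lem}
\begin{proof}
Let $\Re y=Y\to+\infty$. A product of $\ph$ or $\widetilde\ph$ with $\ph_1$ or $\widetilde\ph_1$ is $O(e^{-Y})$ for $-\pi\le\Im y\le0$. The same holds with the index $-1$ for $0\le\Im y\le\pi$. We call such products small. By \eqref{sym}, modulo small products, $\ph_{-1}\widetilde\ph_1$ equals $-\ph_1\widetilde\ph_1$ on the lower segment and $-\ph_{-1}\widetilde\ph_{-1}$ on the upper one. These in turn are $O(e^{-Y})$ for $\pi/2\le|\Im y|\le\pi$. Hence $W$ converges and does not depend on $\theta_1\in(\pi/2,\pi]$. Moreover, it is the limit of the integral from $Y-i\pi$ to $Y+i\pi$, which shows the symmetry.

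Now let $0<\Re s<1$. By \eqref{sym},
\[
Q(q^{\pm1}\z)\,\phi(s,q^{\pm1}\z)=\z^{-\kappa}Z^{-s}\int_{\mathbb R\mp i\pi}e^{sy}\chi\widetilde\ph_{\pm1}\,dy .
\]
We cut off all integrals at $\Re y=Y$ and use $\widetilde T\widetilde\ph=\widetilde\ph_1+\widetilde\ph_{-1}$. Cauchy's theorem gives
\[
TAZ^sH_\z\phi=\lim_{Y\to\infty}\Bigl\{\int_Y^{Y-i\pi}e^{sy}\chi\widetilde\ph_1\,dy+\int_Y^{Y+i\pi}e^{sy}\chi\widetilde\ph_{-1}\,dy\Bigr\}.
\]
Since $\chi=\frac A{2i}\ph_{-1}+{\rm const}\cdot\ph$, the two integrands are $\pm\frac A{2i}e^{sy}\ph_{-1}\widetilde\ph_1$ modulo small products. Thus the limit is $AW$.
\end{proof}

As $\Omega$ is regular at the Bethe roots, $\phi$ solves the homogeneous version of \eqref{reg} for every $s$:
\begin{equation}\label{hom}
\rho(\z_j)\res_{E=E_j}\phi(s,\z)=\frac{m_jE_j}{2\pi i}\,\Delta_\z\phi(s,\z_j).
\end{equation}
The operator $H_\z$ commutes with multiplication by $Z^2$. Therefore $\Omega$ satisfies \eqref{rec}, first for $0\le p'\le p$ and then, by analyticity, for all $p'$. We use this to continue $\Omega$ to $\Re s\ge1$.

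Define
\[
M(s)=M(s;\z,\xi)=P(s)\phi(s,\z)\phi(-s,\xi).
\]
Then $M(-s;\z,\xi)=-M(s;\xi,\z)$. By Lemma \ref{lem:phi}, $M$ is holomorphic for $|\Re s|<2g$, except for a simple pole at $s=0$ with residue 1. It decays exponentially on vertical lines if $|\arg(\z/\xi)|<\pi\nu$. The next identity is the central step.

\begin{lem}\label{lem:key}
For $0<c<2g$ and $|\arg(\z/\xi)|<\pi\nu$,
\[
\int_{(c)}M(s)=\frac X{Z+X}=\int_{(c)}\frac{\pi(X/Z)^s}{\sin\pi s}.
\]
\end{lem}
\begin{proof}
The second equality is standard. By analyticity it suffices to prove the first for $\z=iz^\nu$ and $\xi=iz_1^\nu$ with $z\ne z_1$ positive. The shift $y\to y+\log z$ turns $V$ into $z^2U_+$, where $U_+=e^{2y}+e^{2gy}$. It turns $F$ into a product $f=uv$ of solutions with parameters $p$ and $p'$. Objects belonging to $z_1$ carry the index 1. Lemma \ref{lem:phi} gives
\begin{equation}\label{Mscaled}
M(s)=\hat f(s)\,\hat N_1(-s),\qquad N_1=z_1^2(4U_+f_1'+2U_+'f_1).
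\end{equation}
By Parseval's formula,
\[
\int_{(c)}M=\int_{\mathbb R}fN_1\,dy=2z_1^2\int_{\mathbb R}\bigl[(U_+ff_1)'+U_+\Wr(f,f_1)\bigr]dy .
\]
The second term is a total derivative as well, because
\[
\bigl(\Wr(u,u_1)\Wr(v,v_1)\bigr)'=(z_1^2-z^2)\,U_+\Wr(f,f_1).
\]
At $-\infty$ we have $\Wr(u,u_1)=O(e^{2(p+g)y})$ and $\Wr(v,v_1)=O(e^{-2py})$, so the boundary terms vanish. At $+\infty$ we have $u'/u\sim ze^y$, $v'/v\sim-ze^y$ and $f\sim e^{-y}/(2z)$. Hence the integral equals
\[
2z_1^2\Bigl[\frac1{4zz_1}-\frac{(z_1-z)^2}{4zz_1(z_1^2-z^2)}\Bigr]=\frac{z_1}{z+z_1}.\qedhere
\]
\end{proof}

\section{Closed formulae for $\Phi$ and $\om$}
Compare \eqref{Dinv} with the integral $\cI_\a[M]$. Lemma \ref{lem:key} implies that their difference has the monodromy required by \eqref{defPhi}, and \eqref{hom} gives the condition \eqref{reg}. This leads to our main result.

\begin{thm}\label{thm:Phi}
Let $0\le p'\le p$. Then $\sL$ is invertible, and for $|\arg(\z/\xi)|<\pi\nu$
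\begin{equation}\label{main}
\Phi(\z,\xi)=\cI_\a\bigl[P(s)\phi(s,\z)\phi(-s,\xi)\bigr].
\end{equation}
\end{thm}
The complete argument is in Appendix \ref{app:Phi}.

We cannot apply $H_\z H_\xi$ under the integral sign in \eqref{main}, since the resulting integral diverges. However, a difference of two kernels $C_\a$ decays like $e^{-\pi|\Im s|/\nu}$, and this suffices. Put $\a_1=\a-2g/\nu$. In $\cI_{\a_1}-\cI_\a$ we integrate the difference of the kernels along a line which also satisfies $c>2g-\nu\Re\a$. Such lines exist because $g<\nu$.

\begin{thm}\label{thm:om}
The operator $\sL$ is invertible for all complex $p'$ outside a discrete set. For these $p'$ and $|\arg(\z/\xi)|<\pi g$,
\begin{equation}\label{omega}
(Z^{-2}-X^{-2})\,\om(\z,\xi)=X^{-2}(\cI_{\a_1}-\cI_\a)\bigl[P(s)\Omega(s,\z)\Omega(-s,\xi)\bigr]+\mathcal N_\a(\z,\xi),
\end{equation}
where
\begin{multline*}
\mathcal N_\a=\frac{2(1-\nu\a)}{\pi i}\,\Omega(2-\nu\a,\z)\,\Omega(\nu\a,\xi)\\
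+\frac{C_\a(0)}{4i\nu}\frac{(1-\rho(\z))(1-\rho(\xi))}{Z^2}-\frac{C_\a(-1)}{4i\nu}\frac{(1+\rho(\z))(1+\rho(\xi))}{ZX}.
\end{multline*}
The singularity of $\mathcal N_\a$ at $\a=1/\nu$ is removable, and the right hand side of \eqref{omega} vanishes at $\z=\xi$. For any two points $\a,\a_0$ of the strip,
\begin{equation}\label{diff}
\om|_{\a}-\om|_{\a_0}=(\cI_\a-\cI_{\a_0})\bigl[P(s)\Omega(s,\z)\Omega(-s,\xi)\bigr].
\end{equation}
\end{thm}
This is proved in Appendix \ref{app:om}. The right hand side of \eqref{omega} is entire in $p'$, and we use it to define $\om$ at the exceptional values too.

\section{Asymptotic expansion of $\om$}
The shift $y\to y+\log Z$ turns $V$ into $Z^2U$ with $U=e^{2y}-e^{2gy}$. Let $r=-ie^{gy}(1-e^{2\nu y})^{1/2}$, with the principal branch, so that $r^2=U$. Let $S=Zr+S_1Z^{-1}+S_2Z^{-3}+\dots$ be the formal WKB solution of
\begin{equation}\label{Seq}
S^2+S^{1/2}(S^{-1/2})''=Z^2U+p^2 .
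\end{equation}
For $y\in\cH$ put
\[
\Theta(y)=\frac12\Bigl(\int_{\infty-i\theta_1}^y+\int_{\infty+i\theta_1}^y\Bigr)(\widetilde S-S)\,dy .
\]
With $\sqrt{S\widetilde S}=Zr+\dots$ we define two formal series in odd powers of $1/Z$,
\begin{equation}\label{tw}
t(Z)=\sum_{j\ \rm odd}\frac{t_j}{Z^j}=\int_\cH(\widetilde S-S)\,dy,\qquad
w(s,Z)=\sum_{j\ \rm odd}\frac{w_j(s)}{Z^j}=\int_\cH\frac{e^{sy}\cosh\Theta}{2\sqrt{S\widetilde S}}\,dy .
\end{equation}
For example,
\[
w_1(s)=-\frac{\sqrt\pi}{2\nu}\,\frac{\Gamma(\frac{1-s}{2\nu})}{\Gamma(\frac{1-s}{2\nu}+\frac12)},\qquad t_1=-\delta\,w_1(0).
\]

\begin{lem}\label{lem:wkb}
Let $Z\to\infty$ in a small sector around the positive axis, and let $\Re s<1$. Then $T\ne0$ for large $Z$, and
\[
\log\rho\simeq t(Z),\qquad\Omega(s,\z)/\sqrt{\rho(\z)}\simeq w(s,Z),
\]
locally uniformly in $p'$ and $\Re s$. In the second expansion the remainder after the term $Z^{-n}$ is $O(|Z|^{-n-1}e^{\theta_1|\Im s|})$. Moreover, $t_j\in\cP_j$ and $w_j(s)\in\cP_{j-1}$.
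\end{lem}
For the proof see Appendix \ref{app:wkb}. By \eqref{rec} the coefficients $w_j$ continue meromorphically to all $s$ and remain in $\cP_{j-1}$, and the expansion of $\Omega$ persists away from the poles.

Define $n_{jk}(\a)$, for odd $j,k\ge1$, by the generating series
\begin{multline}\label{njk}
\sum_{j,k}\frac{n_{jk}(\a)}{Z^jX^k}=\frac{2(1-\nu\a)}{\pi i}\,w(2-\nu\a,Z)\,w(\nu\a,X)\\
+\frac{C_\a(0)}{i\nu Z^2}\sinh\frac{t(Z)}2\sinh\frac{t(X)}2-\frac{C_\a(-1)}{i\nu ZX}\cosh\frac{t(Z)}2\cosh\frac{t(X)}2 .
\end{multline}
This is the expansion of $\mathcal N_\a/\sqrt{\rho(\z)\rho(\xi)}$, and $n_{jk}\in\cP_{j+k-2}$.

\begin{thm}\label{thm:asy}
Let $p'\in\mathbb C$. For large positive $Z$ and $X$,
\begin{equation}\label{asy}
\om(\z,\xi)\simeq\sqrt{\rho(\z)\rho(\xi)}\sum_{j,k\ge1\ \rm odd}\frac{\om_{jk}(\a)}{Z^jX^k}.
\end{equation}
More precisely, $\om/\sqrt{\rho(\z)\rho(\xi)}$ extends to a $C^\infty$ function of $(1/Z,1/X)$ near the origin, with this Taylor series. The coefficients are holomorphic for $0<\Re\a<2$, belong to $\cP_{j+k}$, and are given by
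\begin{equation}\label{coef}
\om_{jk}(\a)=\sum_{m=0}^{(k-1)/2}n_{j+2+2m,\,k-2m}\Bigl(\a-\frac{2mg}\nu\Bigr).
\end{equation}
\end{thm}
\begin{proof}
Put $u=1/Z$ and $v=1/X$. By Lemma \ref{lem:wkb} and Cauchy's estimates, $\log\rho$ and $\Omega/\sqrt\rho$ extend to odd $C^\infty$ functions of $u$ near $0$. Each $u$-derivative of the second function is $O(e^{\theta_1|\Im s|})$ on vertical lines.

Divide \eqref{omega} by $\sqrt{\rho(\z)\rho(\xi)}$. As $2\theta_1<\pi/\nu$, the right hand side becomes a $C^\infty$ function of $(u,v)$, odd in each variable and holomorphic in $\a$. (Near $\a=1/\nu$, represent $\mathcal N_\a$ by Cauchy's integral in $\a$.) It vanishes for $u=v$, hence also for $u=-v$. It is therefore $u^2-v^2$ times a $C^\infty$ function, which is again odd in each variable. This proves \eqref{asy} and the holomorphy in $\a$.

If $2g/\nu<\Re\a<2$, then $\a_1$ lies in the strip, and \eqref{omega} and \eqref{diff} give $Z^{-2}\om|_\a-X^{-2}\om|_{\a_1}=\mathcal N_\a$. Thus
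\begin{equation}\label{step}
\om_{jk}(\a)=\om_{j+2,k-2}(\a_1)+n_{j+2,k}(\a),\qquad\om_{j,-1}=0 .
\end{equation}
Induction on $k$ and analytic continuation in $\a$ yield \eqref{coef}, which shows that $\om_{jk}\in\cP_{j+k}$.
\end{proof}

The form \eqref{asy} of the expansion was predicted in \cite{BJMS}.

\section{Comparison with conformal field theory}
By the determinant formula of \cite{JMS3,BJMS}, the expectation value of the basis element
\[
\boldsymbol\tau^*_{i_1}\cdots\boldsymbol\tau^*_{i_m}\,\boldsymbol\beta^*_{j_1}\cdots\boldsymbol\beta^*_{j_l}\,\boldsymbol\gamma^*_{k_l}\cdots\boldsymbol\gamma^*_{k_1}\vb_\a
\]
is $t_{i_1}\cdots t_{i_m}\det(\om_{j_ak_b})$, up to a rescaling of the generators. The conjecture (1.7) of \cite{BJMS} asserts that this is the three-point function of a descendant of the same level.

\begin{thm}\label{thm:cft}
Suppose that $\Delta_\a\notin\{-2,-4,\dots\}$. For any odd positive integers $i_1,\dots,i_m$, $j_1,\dots,j_l$, $k_1,\dots,k_l$ there is a vector $\vb$ of level $n=\sum i_a+\sum j_a+\sum k_a$ in the Verma module, independent of $\kappa$ and $\kappa'$, such that
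\[
\langle\vb\rangle=t_{i_1}\cdots t_{i_m}\det(\om_{j_ak_b})_{a,b=1}^l\qquad\text{for all }\kappa,\kappa'.
\]
For $n\le4$ the vector $\vb$ is unique.
\end{thm}

We know already that the right hand side lies in $\cP_n$. At every even level there is one further condition. To state it, put
\[
e_n(x)=x(x-2\nu)+2g(2n-1),\qquad
d_j(\a)=\frac1{(\frac{j-1}2)!}\,\frac{\Gamma(\frac\a2+\frac j{2\nu})}{\Gamma(\frac\a2+\frac{gj}{2\nu})}.
\]
If $f\in\cP_{2L}$ and $f|_{p'=p}=f_0p^{2L}+f_1p^{2L-2}+\dots$, we set $\Lambda(f)=f_1+\frac L{12}e_L(\nu\a)f_0$.

\begin{lem}\label{lem:image}
Let $\Delta_\a\notin\{-2,-4,\dots\}$. Every element of $\cP_n$ for odd $n$, and every element of $\ker\Lambda\subset\cP_n$ for even $n>0$, is the three-point function of a vector of level $n$.
\end{lem}

\begin{lem}\label{lem:top}
For $p'=p$ and $n=(j+k)/2$,
\[
\om_{jk}=\frac{d_j(\a)d_k(2-\a)}{i\nu}\Bigl[\frac{p^{2n}}n-\frac{e_n(\nu\a)}{12}\,p^{2n-2}+\dots\Bigr].
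\]
\end{lem}
Both Lemmas are proved in Appendix \ref{app:cft}. The leading term in Lemma \ref{lem:top} agrees with the Wiener--Hopf result of \cite{BJMS}.

\begin{proof}[Proof of Theorem \ref{thm:cft}]
If $m\ge1$, the polynomial vanishes at $p'=p$, and Lemma \ref{lem:image} applies. Let $m=0$ and $n=2L$. We may assume that the $j_a$ are distinct and that the $k_b$ are distinct.

Put $\mathsf x={\rm diag}(j_a/2)$ and $\mathsf y={\rm diag}(k_b/2)$. The Cauchy matrix $\mathsf C_{ab}=2/(j_a+k_b)$ is invertible, and $\mathsf E=\mathsf x\mathsf C+\mathsf C\mathsf y$ has all entries equal to 1. The matrix $\mathsf C^{-1}\mathsf E=\mathsf C^{-1}\mathsf x\mathsf C+\mathsf y$ has rank one and trace $L$. Hence
\[
\tr\mathsf C^{-1}(\mathsf x\mathsf E+\mathsf E\mathsf y)=\tr(\mathsf C^{-1}\mathsf E)^2=L^2 .
\]
By Lemma \ref{lem:top} the first two coefficients of the determinant satisfy
\[
f_1=-\frac{f_0}{12}\tr\mathsf C^{-1}\bigl[e_0(\nu\a)\mathsf E+4g(\mathsf x\mathsf E+\mathsf E\mathsf y)\bigr]=-\frac L{12}e_L(\nu\a)f_0 .
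\]
So the determinant lies in $\ker\Lambda$. For $n=1,2,3,4$ the spaces in Lemma \ref{lem:image} have dimensions $1,2,3,5$. These are the dimensions of the corresponding levels, which gives the uniqueness.
\end{proof}

The unique vector at level two is given in Appendix \ref{app:two}. For $n\ge5$ the theorem fixes $\vb$ only modulo vectors whose three-point functions between primary states vanish. The stronger form of the conjecture in \cite{BJMS} says that one choice of the vectors works for descendant states at the ends as well, and that the vectors form a basis. This remains open. A natural next step is to extend \eqref{main} to the potentials that describe excited states.

\appendix
\section{Proof of Lemma \ref{lem:phi}}\label{app:phi}
We work in the strip $|\Im y|\le\theta$. For $\Re y\le0$ we treat $V$ as a perturbation. Its $L^1$ norm on a horizontal half-line is $O(1+|E|)$. For $\Re y\ge0$ we put $x=e^y$. Then $f=x^{1/2}u$ solves
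\[
\partial_x^2f=\bigl(1+(p^2-\tfrac14)x^{-2}-Ex^{2g-2}\bigr)f .
\]
As $2g<1$, the last two coefficients have $L^1$ norm $O(1+|E|)$ on each ray $|x|\ge1$.

Apply Gronwall's inequality to the corresponding Volterra equations, using $p'\le p$. Up to a factor $e^{{\rm const}(1+|E|)}$, the functions $\chi$ and $\widetilde\ph$ are bounded by $|e^{\pm py}|$ on the left and by $|e^{-y/2}\exp(\pm e^y)|$ on the right, with the upper sign for $\chi$. Hence
\[
|AF|\lesssim e^{{\rm const}\,|E|}\min(1,e^{-\Re y}).
\]
Moving the line of integration to $\Im y=\pm\theta$ gives (1).

Now fix $E$. As $\Re y\to-\infty$ there is an $\eta>0$ such that $F,J=O(e^{\eta y})$ if $p'<p$, and $F=1/(2p)+O(e^{\eta y})$ if $p'=p$. In both cases $N=O(e^{2gy})$.

As $\Re y\to+\infty$, the relation $\chi=\frac A{2i}\ph_{-1}+{\rm const}\cdot\ph$ gives $F\sim e^{-y}/2$ and $J\to1$. By \eqref{prod} and Cauchy's estimates, $N=\delta+O(e^{-y})$. Since $(\sqrt VF)'=N/(4\sqrt V)$, we obtain
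\[
F=\tfrac12e^{-y}-\tfrac\delta4e^{-2y}+O(e^{-(1+2\nu)y}).
\]
We continue the transforms by splitting them into two half-lines and subtracting these leading terms. The continued transforms obey the usual rules. They are $O(e^{-\theta|\Im s|})$, by the same shift of the line as before.

The right hand side of \eqref{prod} gives $\hat N=-P\hat F$, and the integral $\hat N$ converges for $-2g<\Re s<0$. This proves (2). The expansions give (3), where $\delta\hat F(0)=J(+\infty)-J(-\infty)=1$ for $p'<p$. The left hand side of \eqref{prod} gives
\[
\hat N(s)=-4(s+1)\hat F(s+2)+4(s+g)E\hat F(s+2g),
\]
which is \eqref{rec} because $E=Z^{2-2g}$.

\section{Proof of Theorem \ref{thm:Phi}}\label{app:Phi}
In this Appendix $\Phi$ denotes the right hand side of \eqref{main}, and
\[
\Pm=\cI_\a[D],\qquad D(s)=M(s)-\frac{\pi(X/Z)^s}{\sin\pi s}.
\]
We show that these functions satisfy the definition \eqref{defPhi}. We take $c<g$. Fix $\theta_0$ with $\max(\frac\pi2,\pi(2\nu-1))<\theta_0<\pi\nu$, and let $\Sigma$ be the sector $|\arg(-E)|\le\theta_0$. It contains all points $q^{\pm2}E_j$.

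(i) \emph{Symmetry and monodromy.} The function $D$ is holomorphic for $|\Re s|<2g$, and $C_\a(-s)=-C_{2-\a}(s)$. Hence
\begin{equation}\label{swap}
\Pm(\z,\xi|\a)=\Pm(\xi,\z|2-\a).
\end{equation}
By Lemma \ref{lem:key} we may replace $C_\a$ by $C_\a\pm i$ in $\cI_\a[D]$. These kernels decay like $e^{-\pi|\Im s|/\nu}$ as $\Im s\to\pm\infty$. So the integral with $C_\a+i$ continues $\Pm$ to $-\pi\nu<\arg(\z/\xi)<\pi\nu+\pi$.

The substitution $\z\to e^{i\pi}\z$ multiplies $D$ by $e^{-i\pi s/\nu}$, and $(C_\a+i)e^{-i\pi s/\nu}=e^{i\pi\a}(C_\a-i)$. Therefore $h=\z^{-\a}\Pm$ is a single-valued function of $E$. By \eqref{swap} the same is true of $\xi^\a\Pm$ as a function of $\xi^2$. Choosing the branch $|\arg(\z/\xi)|\le\pi/2$ in Lemma \ref{lem:phi} (1), we get
\[
|Ah|\lesssim|\z|^{-\Re\a-c/\nu}e^{{\rm const}\,|E|}
\]
for fixed $\xi$. As $\Re\a+c/\nu<2$, the function $Ah$ is entire in $E$, of order at most 1.

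(ii) \emph{A uniform bound.} We claim that, on any fixed sheets and for some $\epsilon>0$,
\begin{equation}\label{decay}
|\Pm(\z,\xi)|\lesssim|\z/\xi|_*^\epsilon\qquad(\z^2,\xi^2\in\Sigma).
\end{equation}
By (i) we may take $\z=iz^\nu$ and $\xi=iz_1^\nu$ with $|z|\ge|z_1|$, where $|\arg z|$ and $|\arg z_1|$ are at most $\theta_0/(2\nu)<\pi/2$. Formula \eqref{Mscaled} remains valid.

Define the real number $y_0(z)$ by $|z|^2U_+(y_0)=1$. After the further shift $y\to y+y_0$ the potential is
\[
V=e^{2i\arg z}\bigl(\tau e^{2y}+(1-\tau)e^{2gy}\bigr).
\]
We let $(\tau,\arg z)$ range over the compact set with $0\le\tau\le1$, and we work in a narrow strip $|\Im y|\le2\theta$. There $|\arg V|$ stays away from $\pi$, and $V'/V$ and $V''/V$ are bounded. Also $|V|\gtrsim e^{2g\Re y}$ for $\Re y\ge0$, and $|V|\le e^{2g\Re y}$ for $\Re y\le0$.

For $\Re y\ge0$ the Liouville--Green error density $V^{-1/4}(V^{-1/4})''-p^2V^{-1/2}$ is uniformly $O(e^{-g\Re y})$. The Volterra equations of \cite[Ch.~6, \S11]{Olver} thus give solutions with parameters $p$ and $p'$,
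\[
v_p,\ v_{p'}=V^{-1/4}e^{-\int_0^y\sqrt V}\bigl(1+O(e^{-g\Re y})\bigr),
\]
which are continuous in $(\tau,\arg z)$. They also give $|\chi|\lesssim|V^{-1/4}e^{\int_0^y\sqrt V}|$, where $\chi\sim e^{py}$ is normalized in the shifted variable. For $\Re y\le0$ we have $|\chi|\lesssim|e^{py}|$ and $|v_{p'}|\lesssim|e^{-py}|$, as in Appendix \ref{app:phi}.

Now $f=\chi v_{p'}/\Wr(v_p,\chi)$. If the Wronskian were zero, then $\int_{\mathbb R}(|\chi'|^2+(p^2+V)|\chi|^2)\,dy=0$. This is impossible, since $V$ has a constant argument in $(-\pi,\pi)$ on the real line. By compactness the Wronskian is bounded away from zero. Consequently $|f|\lesssim\min(1,e^{-g\Re y})$. The two sides of \eqref{prod}, together with $J=1-\delta\int_y^\infty f$, give $|N|\lesssim\min(e^{2g\Re y},1)$ for $|\Im y|\le\theta$.

Undoing the shifts by $y_0$, we find on the line $\Re s=c$ that
\[
|M(s)|\lesssim e^{c(y_0(z)-y_0(z_1))-2\theta|\Im s|}\le|z_1/z|^ce^{-2\theta|\Im s|},
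\]
where we used $U_+'/U_+\le2$. The other term of $D$ obeys a bound of the same form. This proves \eqref{decay}.

(iii) \emph{Residues.} Define $x_j(\xi)$ by $\res_{E=E_j}\Pm=m_jE_jx_j/(2\pi i)$. By Lemma \ref{lem:key},
\[
\Phi=\frac1{4i\nu}\int_{(c)}(C_\a+i)M-\frac1{4\nu}\frac X{Z+X}.
\]
Let $\z$ be near $\z_j$ and $\xi$ near the ray $\arg\xi=-\pi/2$. Then this representation holds at $\z$ and at $q^{\pm1}\z$. Its last term is regular at $\z_j$ and is annihilated by $\Delta_\z$. So \eqref{hom} implies \eqref{reg}, that is,
\begin{equation}\label{xj}
\rho(\z_j)x_j(\xi)=\Delta_\z\Phi(\z_j,\xi)=\psi(\z_j/\xi,\a)+\Delta_\z\Pm(\z_j,\xi).
\end{equation}
This extends analytically to all $\xi$. For $\xi^2\in\Sigma$, the bound \eqref{decay} and $\rho(\z_j)\to1$ show that $x(\xi)\in c_0$.

(iv) \emph{Partial fractions.} Let $\xi^2\in\Sigma$, and put
\[
h_1=\frac{\z^{-\a}}{2\pi i}\sum_j\psi(\z/\z_j,\a)m_jx_j=\sum_j\frac{b_j}{E-E_j}.
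\]
By \eqref{mass}, $\sum|b_j|/E_j<\infty$. Hence $Ah_1$ is entire of order at most 1, and $h_1\to0$ as $E\to\infty$ in $\Sigma$.

The difference $h-h_1$ has no poles. As a quotient of entire functions of order at most 1, it has order at most 1. By \eqref{decay} it tends to zero in $\Sigma$. The complement of $\Sigma$ has opening less than $\pi$, so $h=h_1$ by the Phragm\'en--Lindel\"of theorem. Thus $\Pm$ has the form \eqref{defPhi}, and \eqref{xj} becomes
\begin{equation}\label{Lx}
\sL x(\xi)=\bigl(\psi(\z_k/\xi,\a)\bigr)_k\qquad(\xi^2\in\Sigma).
\end{equation}

(v) \emph{Invertibility.} First let $p'=p$, so that $\rho=1$. Put
\[
K_{jk}=K_\a(\z_j/\z_k),\qquad R_{jk}=K_{jk}-\frac1{2\pi i}\Delta_\z\Delta_\xi\Pm(\z_j,\z_k),\qquad m={\rm diag}(m_j).
\]
By \eqref{decay} and \eqref{mass}, $Rm$ is bounded on $c_0$. Applying $\Delta_\xi$ to \eqref{Lx} at $\xi=\z_k$ gives $R-KmR=K$. The same equation for $2-\a$, together with \eqref{swap} and $K_{2-\a}(1/x)=K_\a(x)$, gives $R-RmK=K$. Hence $1+Rm$ is the inverse of $\sL=1-Km$.

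For other $p'$ the operator $\sL$ differs from this one by the compact operator ${\rm diag}(\rho(\z_j)-1)$, so it is Fredholm of index zero. Let $0\le p'<p$, and suppose that $(y_k)\in\ell^1$ annihilates the range of $\sL$. By \eqref{Lx} the meromorphic function $\sum_ky_k\psi(\z_k/\xi,\a)$ vanishes identically. Its residues show that all $y_k$ vanish. Thus $\sL$ is onto, and hence invertible. Now (iv) identifies $\Phi$ with the master function for $\xi^2\in\Sigma$, and by analyticity for all $\xi$.

\section{Proof of Theorem \ref{thm:om}}\label{app:om}
By Lemma \ref{lem:wkb}, ${\rm diag}(\rho(\z_j)-1)$ is a compact operator that is entire in $p'$. The analytic Fredholm theorem \cite[Ch.~VII, Theorem 1.9]{Kato} and Theorem \ref{thm:Phi} show that $\sL^{-1}$ exists and is holomorphic outside a discrete set. It is therefore enough to prove the identities for $0\le p'<p$. We assume at first that $\nu\a\ne1$. Put
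\[
a(s)=(s-1)\phi(s,\z)\phi(2-s,\xi),\qquad b(s)=(s-g)\phi(s,\z)\phi(2g-s,\xi).
\]
The recurrence \eqref{rec}, applied to either factor of $M$, gives
\[
M(s)=4Z^2\bigl[a(s+2)-b(s+2g)\bigr]=4X^2\bigl[a(s)-b(s)\bigr].
\]
We insert the first expression into \eqref{main}, on a line $\Re s=\epsilon$ with small $\epsilon>0$. Since $C_\a(s-2)=C_\a(s-2g)=C_{\a_1}(s)$,
\[
\frac{\Phi}{Z^2}=\frac1{i\nu}\Bigl\{\int_{(2+\epsilon)}C_{\a_1}a-\int_{(2g+\epsilon)}C_{\a_1}b\Bigr\}.
\]
Move both lines to the line $\Re s=c$ of \eqref{omega}. The second integral meets no pole. The first meets the pole $s=2-\nu\a$ of $C_{\a_1}$, with residue $2\nu/\pi$. It also meets the poles $s=1,2$ of $a$, whose residues are $-1/(4ZX)$ and $1/(4Z^2)$ by Lemma \ref{lem:phi} (3). Using the second expression for $M$ and subtracting $\Phi/X^2$, we obtain
\begin{multline*}
(Z^{-2}-X^{-2})\Phi=X^{-2}(\cI_{\a_1}-\cI_\a)[M]\\
+\frac{2(1-\nu\a)}{\pi i}\phi(2-\nu\a,\z)\phi(\nu\a,\xi)+\frac1{4i\nu}\Bigl[\frac{C_\a(0)}{Z^2}-\frac{C_\a(-1)}{ZX}\Bigr].
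\end{multline*}
The second line is the sum of all residues inside a fixed contour, so it is regular at $\nu\a=1$.

The remaining integral converges for $|\arg(\z/\xi)|<\pi\nu+\pi$. Hence, for $|\arg(\z/\xi)|<\pi g$, we may apply $H_\z H_\xi$ under the integral sign. Lemma \ref{lem:H} and the relations $H_\z1=1-\rho$ and $H_\z Z^{-1}=-(1+\rho)Z^{-1}$ give \eqref{omega}. Equation \eqref{diff} follows from \eqref{main} in the same way.

It remains to see that $\om$ has no pole along $\z=\xi$. Such a pole could only come from $f=\Delta^{-1}\psi$. At $x=1$ the functions $f(x)$ and $f(q^{\pm2}x)=f(x)\pm\psi(q^{\pm1}x,\a)$ are regular. Replacing $C_\a$ by $C_\a\pm i$ in \eqref{Dinv} shows that
\[
f(q^{\pm1}x)=\mp\frac1{4\nu(1-x^{1/\nu})}+\text{regular}.
\]
In $H_\z H_\xi f(\z/\xi)$ the coefficients of these two terms both equal $-\rho$ at $\z=\xi$. So the poles cancel.

\section{Proof of Lemma \ref{lem:wkb}}\label{app:wkb}
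We first show that $|\arg(r\,dy)|\le\pi/2-\epsilon$ along $\cH$ for some $\epsilon>0$. On the upper half-line, $\arg(1-e^{2\nu y})$ lies between $2\nu\theta_1-\pi$ and $0$. Hence $\arg r$ lies between $\theta_1-\pi>-\pi/2$ and $g\theta_1-\pi/2<0$. On the vertical segment $y=-1+i\eta$ with $\eta\ge0$, we have $r\,dy=e^{gy}(1-e^{2\nu y})^{1/2}d\eta$. Its argument lies between $-\pi/4$ and $g\theta_1<\pi/2$. The lower half of $\cH$ follows by reflection.

Thus $\Re(Z\int r\,dy)$ increases along $\cH$ for $|\arg Z|<\epsilon$. The contour avoids the turning point $y=0$, and $S_n=O(e^{-y})$ at its ends for $n\ge1$. In the shifted variable, $\ph_1$ is recessive at the initial end and $\ph_{-1}$ at the final end. By \cite[Ch.~10, Theorem 3.1]{Olver}, these solutions and their derivatives have, up to normalization, the complete expansions $S^{-1/2}\exp(\pm\int S)$, uniformly on $\cH$ and locally uniformly in $p$.

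Since $\Wr(\ph_{-1},\ph_1)=-2iT$, it follows that $T\ne0$ and $i\ph_{-1}\ph_1/(2T)\simeq1/(2S)$. The ratio $\widetilde\ph_1/\ph_1$ tends to 1 at the initial end, and by \eqref{sym} it tends to $\rho$ at the final end. Hence
\[
\frac{\widetilde\ph_1}{\ph_1}\simeq\Bigl(\frac S{\widetilde S}\Bigr)^{1/2}\exp\int_{\infty-i\theta_1}^y(\widetilde S-S),\qquad
\log\rho\simeq t,\qquad
\frac\Omega{\sqrt\rho}\simeq\int_\cH\frac{e^{sy+\Theta}}{2\sqrt{S\widetilde S}}\,dy .
\]
The remainders in the last integrand are $O(|Z^{-n-1}e^{sy}/r|)$, which gives the stated bound.

The function $\Omega/\sqrt\rho=Z^{-s}W/\sqrt{T\widetilde T}$ is symmetric under $p\leftrightarrow p'$ by Lemma \ref{lem:H}, whereas $\Theta$ changes sign. We may therefore replace $e^\Theta$ by $\cosh\Theta$.

Finally, \eqref{Seq} shows that $S_n$ has degree at most $n$ in $p^2$. So the coefficient of $Z^{1-2n}$ in $\widetilde S-S$ is antisymmetric in $(p^2,p'^2)$ and of degree at most $n$, and it lies in $\cP_{2n-1}$. Likewise, the coefficient of $Z^{-2n}$ in $Zr/\sqrt{S\widetilde S}$ is symmetric and lies in $\cP_{2n}$. The last claim of the Lemma follows.

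\section{Proofs of Lemmas \ref{lem:image} and \ref{lem:top}}\label{app:cft}
(i) By \eqref{ward}, for $m\ge2$ the quantity $\langle\lb_{-m}\vb\rangle$ is a linear combination of the $\langle\lb_i\vb\rangle$ with $i\ge-1$ and $i\equiv m$ mod 2, plus $I\langle\vb\rangle$ if $m=2$. By induction, vectors of level $n$ are mapped into $\cP_n$.

Let $\vb=\lb_{-2}^b\vb_\a$, and let $B_m$ be the Bernoulli numbers. Since $\frac12\coth\frac z2=\sum_kB_{2k}z^{2k-1}/(2k)!$, we have
\begin{align*}
\langle\lb_{-2}\vb\rangle&\equiv\bigl(I-\tfrac1{12}(\Delta_\a+2b)\bigr)\langle\vb\rangle&&\bmod\cP_{2b-2},\\
\langle\lb_{-3}\vb\rangle&\equiv\tfrac{\delta}{48g}\langle\vb\rangle&&\bmod\cP_{2b-1},\\
\langle\lb_{-m}\vb\rangle&\equiv-\tfrac{(m-1)B_m}{m!}(\Delta_\a+2b)\langle\vb\rangle&&\bmod\cP_{2b-2}\qquad(m\ge4\text{ even}).
\end{align*}
Consider the following vectors of level $n$:
\[
\lb_{-1}^a\lb_{-2}^b\vb_\a,\qquad\lb_{-1}^{a-1}\lb_{-3}\lb_{-2}^b\vb_\a\ \ (a\ge1),\qquad\lb_{-1}^a\lb_{-m}\lb_{-2}^b\vb_\a\ \ (m\ge4\text{ even}).
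\]
The term of highest weight in each three-point function is a non-zero multiple of $\delta^a\sigma^b$, where $a+2b$ equals $n$, $n-2$ and $n-m$, respectively. All monomials of $\cP_n$ occur in this way, except $\sigma^{L-1}$ when $n=2L$. This settles the case of odd $n$.

For $n=2L$ the span has codimension one, and we check that $\Lambda$ vanishes on it. At $p'=p$ the functions with $a\ge1$ vanish, and those of the third kind have degree at most $L-2$ in $p^2$. The remaining one is, at $p'=p$,
\[
\langle\lb_{-2}^L\vb_\a\rangle=I^L-\tfrac L{12}(\Delta_\a+L-1)I^{L-1}+\dots
\]
It lies in $\ker\Lambda$, because $4gI=p^2-g/6$ and $e_L(\nu\a)=4g\Delta_\a+2g(2L-1)$. This proves Lemma \ref{lem:image}.

(ii) Let $p'=p$, so that $t=0$ and $w=\int_\cH e^{sy}dy/(2S)$. With $G=Z^2U+p^2$, equation \eqref{Seq} gives
\[
1/S=G^{-1/2}-\tfrac18G''G^{-5/2}+\tfrac5{32}G'^2G^{-7/2}+\dots
\]
The omitted terms contain at least four derivatives. They do not affect the two highest powers of $p^2$ in the coefficient of $Z^{-2n-1}$. Put $\mu=n+\frac12$ and $U^{1/2}=r$. This coefficient equals
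\[
\binom{-1/2}n\Bigl\{p^{2n}U^{-\mu}+\frac{n\mu}{12}\,p^{2n-2}\bigl[2U''U^{-\mu-1}-(\mu+1)U'^2U^{-\mu-2}\bigr]+\dots\Bigr\}.
\]
We integrate by parts, using $U''=(2+2g)U'-4gU$, and evaluate the remaining beta integral. The result is
\[
w_{2n+1}(s)=\ell_n(s)\Bigl[p^{2n}-\frac n{12}e_n(2-s)p^{2n-2}+\dots\Bigr],\qquad
\ell_n(s)=-\frac{\sqrt\pi}{2\nu\,n!}\frac{\Gamma(\frac{2n+1-s}{2\nu})}{\Gamma(\frac{2n+1-s}{2\nu}+\frac12-n)}.
\]

Now put $x=\nu\a$, $j=2a-1$, $k=2b-1$ and $n=a+b-1$. Then
\begin{align*}
\frac{2(1-x)}{\pi i}\ell_a(2-x)\ell_{b-1}(x)&=\frac\beta{i\nu}d_j(\a)d_k(2-\a),&\beta&=\frac{1-x}{a(k-x)},\\
d_{j+2}(\a_1)d_{k-2}(2-\a_1)&=\gamma\,d_j(\a)d_k(2-\a),&\gamma&=\frac{(b-1)(x+j)}{a(k-x)},
\end{align*}
where $d_{-1}=0$. By \eqref{step} and induction on $k$, Lemma \ref{lem:top} reduces to the two identities
\[
1-\gamma=n\beta,\qquad e_n(x)-\gamma\,e_n(x-2g)=\beta\bigl[a\,e_a(x)+(b-1)e_{b-1}(2-x)\bigr].
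\]
The first is immediate. For the second we use the first, together with $e_n(2-x)=e_n(x-2g)=e_n(x)+4g(1-x)$ and $(1-x)\gamma=\beta(b-1)(x+j)$. It then becomes
\[
n(2n-1)=4a(b-1)+a(2a-1)+(b-1)(2b-3),
\]
which is true.

\section{The coefficient at level two}\label{app:two}
Put $\mathcal D(\a)=\frac{4g}{i\nu}d_1(\a)d_1(2-\a)$. We show that
\begin{equation}\label{om11}
\om_{11}=\mathcal D(\a)\Bigl(I-\frac{\Delta_\a}{12}\Bigr)+\delta^2Y(\a),\qquad Y(\a)=\cI_\a\Bigl[\frac{w_1(s)w_1(-s)}s\Bigr].
\end{equation}
As $\om_{11}\in\cP_2$, Lemma \ref{lem:top} gives this form with some function $Y$, and \eqref{diff} determines $Y$ up to a constant. To find the constant we use \eqref{coef},
\begin{equation}\label{n31}
\om_{11}=\frac{2(1-\nu\a)}{\pi i}w_3(2-\nu\a)w_1(\nu\a)+\frac{t_1^2}{4i\nu}\Bigl[C_\a(0)-\frac12C_\a(-1)\Bigr],
\end{equation}
and let $\Im\a\to+\infty$ with $1/\nu<\Re\a<2$. The coefficient of $\delta^2$ in $w_3(s)$ is
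\[
-\frac18\int_0^\infty e^{sy}U^{-1/2}\Bigl(\int_0^yU^{-1/2}\Bigr)^2dy ,
\]
which is $O(1/|s|)$ by partial integration. Also $(1-\nu\a)w_1(\nu\a)=O(|\a|^{1/2})$ and $C_\a\to-i$. So the coefficient of $\delta^2$ in \eqref{n31} tends to $-w_1(0)^2/(8\nu)$. The integral in \eqref{om11} has the same limit, because $w_1(s)w_1(-s)/s$ is odd and $O(s^{-2})$. This proves \eqref{om11}.

The definition \eqref{Dinv} is not symmetric under $(\z,\a)\to(1/\z,2-\a)$, and Boos and Smirnov use correspondingly modified fermions \cite[(2.4)]{BS}. At level two the symmetry is restored by subtracting $t_1^2C_\a(0)/(8i\nu)$ from $\om_{11}$, that is, by replacing $Y$ with the principal value $Y_0$ of the integral along $\Re s=0$. By \eqref{om11} the result is the three-point function of
\[
\Bigl[\mathcal D(\a)\Bigl(\lb_{-2}-\frac{\a+1}\a\lb_{-1}^2\Bigr)+x(\a)\lb_{-1}^2\Bigr]\vb_\a,\qquad
x(\a)=16g^2Y_0(\a)+\frac{\a+1}\a\mathcal D(\a).
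\]
The function $x$ is holomorphic in the strip and grows at most polynomially. The substitution $s\to-s$ gives $Y_0(\a)=Y_0(2-\a)$. The residue at $s=-\nu\a$ gives
\[
Y_0(\a)-Y_0(\a+2)=-\frac{d_1(\a)d_1(-\a)}{2i\nu\a(g^2-\nu^2\a^2)}.
\]
Since $d_1(2-\a)=d_1(-\a)(1-\nu\a)/(g-\nu\a)$, these two relations mean that
\[
x(\a)-x(2-\a)=\frac{2(1-\a)}{\a(2-\a)}\mathcal D(\a),\qquad x(\a)=x(-\a).
\]

Finally, let $\a=g/\nu$. Then $C_\a(-1)=0$, and \eqref{rec} gives $4\nu w_3(2-g)=P(-g)w_1(-g)$. Moreover, $\langle(\lb_{-2}-\lb_{-1}^2/g)\vb_\a\rangle=P(-g)/(16g^2)$. Hence \eqref{n31} yields
\[
x(g/\nu)=\frac{(4g\,w_1(0))^2}{8i\nu}\cot\frac{\pi g}{2\nu}.
\]
Up to the normalization of the fermions, these are the reflection relations, the minimality assumption and the singular vector condition by which the level two formula is defined in \cite[Section 3]{BS}. This proves that formula for the conformal function $\om$. At $\nu=1/2$ the integral is elementary, $Y_0=i\cot(\pi\a/2)/(1-\a)$, in agreement with \cite[(77)]{AB}.

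\end{document}
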